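\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[dfn]{Remark}
\newtheoremstyle{athm}{}{}{\itshape}{}{\bfseries}{}{.5em}{\thmnote{#3}}
\theoremstyle{athm}
\newtheorem*{athm}{}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\zzz}{\z[\frac{1}{2}]}
\newcommand{\rr}{{R^\ast}}

\begin{document}

\title{Injectivity in the third homology of general linear groups}
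\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mirzaii's injectivity theorem for
$H_3(\GL_2(R))\to H_3(\GL_3(R))$, where $R$ is a commutative ring with many
units or the ring of real quaternions. The spectral sequence calculations of
the earlier proofs are replaced by an incidence argument about five points in
the projective plane and a comparison with the monomial group. The theorem was
also stated for other non-commutative rings, among them all quaternion algebras
over infinite fields. We show by an example that these further clauses are false.
\end{abstract}

\maketitle

\section{Introduction}

The $K$-groups of an infinite field $F$ can be studied through the homology of
general linear groups of small rank. Suslin showed that $H_n(\GL_m(F),\z)$ does
not depend on $m$ once $m\ge n$, and that the cokernel of
\[
H_n(\GL_{n-1}(F),\z)\to H_n(\GL_n(F),\z)
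\]
is the Milnor group $K_n^M(F)$ \cite{sus85}. He conjectured that the kernel is
torsion. For $n=3$ this was settled by Sah \cite{sah89} and Elbaz-Vincent
\cite{elb}, and Mirzaii \cite[Thm.~5.4]{mir08} obtained finer information on
the kernel. Our purpose is to give a simple proof of his theorem.

\begin{athm}[Theorem \ref{main}.]
Let $R$ be a ring with many units, let $\Lambda$ be a commutative ring, and
consider the map $H_3(\GL_2(R),\Lambda)\to H_3(\GL_3(R),\Lambda)$.
\par{\rm (i)} If $R$ is commutative, its kernel is killed by $2$.
\par{\rm (ii)} In particular, for commutative $R$ it is injective when
$\Lambda$ is $\zzz$ or a field of characteristic different from $2$.
\par{\rm (iii)} It is injective for $\Lambda=\z$ if $R=\R$, or if $R$ is an
infinite field in which every element is a square.
\par{\rm (iv)} It is bijective for $\Lambda=\z$ if $R$ is the ring $\HH$ of
real quaternions.
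\end{athm}

The statement in \cite{mir08} has two more clauses. Its part (i) asserts
injectivity over $\q$ whenever $K_1(Z(R))\otimes\q\simeq K_1(R)\otimes\q$,
where $Z(R)$ is the center. Its part (ii) asserts injectivity over $\zzz$ for
every quaternion algebra over an infinite field. We do not prove these two
clauses, because both are false.

\begin{athm}[Theorem \ref{counter}.]
Let $D$ be the quaternion algebra $(-1,t)$ over $F=\q((t))((s))$. Then $D$ has
many units and $K_1(F)\otimes\q\simeq K_1(D)\otimes\q$, but the kernel of
$H_3(\GL_2(D),\z)\to H_3(\GL_3(D),\z)$ has an element of infinite order.
\end{athm}

Thus each clause of \cite[Thm.~5.4]{mir08} is either proved or disproved here.

The hard step in \cite{mir08} is to find the kernel of
$H_3(\rr\times\GL_2)\to H_3(\GL_3)$. It is done by computing three rows of a
spectral sequence, orbit by orbit. The later paper \cite{mir12}, where the
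exponent $2$ was first obtained, quotes that computation, and so does
\cite{mir20}. Galatius, Kupers and Randal-Williams \cite{gkr} treat all $n$,
for infinite fields and with suitable field coefficients, by means of cellular
$E_\infty$-algebras.

We find the same kernel in a different way. We use \emph{unordered} sets of
points in the projective plane, and work modulo the subcomplex of frames.
Collinear sets cancel against their cones. Most sets of five points become
boundaries when one adjoins the intersection of two lines. What remains in the
relevant degree is a single class killed by $3$, which comes from the three
diagonal points of a quadrangle. This reduces the problem to the monomial
group, where it is elementary. No differential of a spectral sequence has to be
computed. Parts (i) and (ii) then follow from one formula, with no splitting of
K\"unneth sequences, no stability theorem and no $K$-theory. Beyond basic
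homology of groups, their only input is Suslin's theorem on block triangular
groups.

Several ingredients are borrowed. Our complex is an unordered variant of the
complex $D_\ast$ of \cite{mir08}. Intersection points of lines occur, in
coordinates, in a calculation of Elbaz-Vincent \cite[1.3.3]{elb} reproduced in
\cite[Lem.~3.1]{mir08}. Comparison with monomial groups goes back to Suslin
\cite{sus91}, and the $3$-torsion class was suggested by the group $\z/3$ in
\cite[Thm.~B]{gkr}. The use of the map $(a,g)\mapsto ag$ in part (i), and the
halving argument in part (iii), are Mirzaii's \cite{mir08,mir12}.

We fix some notation. Homology has coefficients in $\Lambda$ unless others are
shown. We write $\GL_n$ for $\GL_n(R)$, embed it in $\GL_{n+1}$ by
$g\mapsto\diag(1,g)$, and denote its diagonal subgroup by $T_n$. An element of
a group also stands for its class in $H_1$. We put $a_1=\diag(a,1)$ and
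$a_2=\diag(1,a)$. The symbol $\times$ is the cross product, and $\wedge$ is the
Pontryagin product in an abelian subgroup. A class keeps its name in the
homology of a larger group.

\section{Rings with many units}

\begin{dfn}
A non-zero ring $R$ has \emph{many units} if it satisfies two conditions.
\par{\sf (H1)} Given finitely many surjective linear forms $R^n\to R$, some
vector is sent to a unit by all of them.
\par{\sf (H2)} For each $n$ there is a family of $n$ central elements all of
whose non-empty partial sums are units.
\end{dfn}

From now on $R$ has many units. Condition (H2) enters only through the
following result \cite[Thm.~1.9]{sus85}, \cite[\S1]{ns}.

\begin{prp}[Suslin, Nesterenko--Suslin]\label{block}
Let $\Gamma\subseteq\GL_m$ and $\Gamma'\subseteq\GL_n$ be subgroups, at least
one of which is the whole group. Then the inclusion
\[
\begin{pmatrix}\Gamma&0\\0&\Gamma'\end{pmatrix}\subseteq
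\begin{pmatrix}\Gamma&M_{m,n}(R)\\0&\Gamma'\end{pmatrix}
\]
is an isomorphism on integral homology, and hence on homology with any trivial
coefficients.
\end{prp}

The next facts are classical and are not needed for parts (i) and (ii) of the
theorem. The sources in (b) are those on which \cite{mir08} also relies.

\begin{prp}\label{known}
{\rm (a)} For an infinite field $R$, the map $H_2(T_2,\z)\to H_2(\GL_2,\z)$ is
onto, and $\{a,b\}\mapsto (a_2-a_1)\wedge b_2$ defines a homomorphism
$K_2(R)\to H_2(\GL_2,\z)$. In particular $a_1\wedge b_2=a_2\wedge b_2$ in
$H_2(\GL_2,\z)$ when $a+b=1$.
\par{\rm (b)} For $R=\HH$, the absolute value identifies $H_1(\GL_1,\z)$ with
$\R^{>0}$. The map $H_q(\GL_1,\z)\to H_q(\GL_2,\z)$ is bijective for $q\le2$,
and $H_3(\GL_2,\z)\to H_3(\GL_3,\z)$ is onto.
\end{prp}
\begin{proof}
For (a) see \cite[Thm.~3.4]{sus85} and \cite[Prop.~A.11]{elb}. In (b), degree
one is the Dieudonn\'e determinant. Degree two follows from
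$H_2(\SL_1(\HH),\z)\overset{\simeq}{\to}K_2(\HH)$ \cite[p.~287]{sah89}, the
decomposition $\GL_n(\HH)=\SL_n(\HH)\times\R^{>0}$, and stability of
$H_2(\GL_n,\z)$ for $n\ge 2$ \cite[App.~B]{sah86}. The cokernel in degree three
is $K_3^M(\HH)$ \cite[Thm.~2]{guin}, which is zero \cite[Rem.~B.15]{sah86}.
\end{proof}

\section{The complex of points in the plane}

Let $G=\GL_3$ act on the right module $R^3$ of columns. A \emph{frame} is a set
of three submodules, each isomorphic to $R$, whose direct sum is $R^3$. A
member of a frame is a \emph{point}, and the sum of two members is a
\emph{line}.

Let $X$ be the following simplicial complex. Its vertices are the points. A
finite set of points is a simplex if each pair in it is part of a frame, and
each triple $\{p,q,r\}$ in it is either a frame or \emph{collinear}, in the
sense that $p+q=p+r=q+r$. So if $p\ne q$ belong to a simplex, then each point of
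that simplex either lies on the line $p+q$ or is complementary to it. A simplex
is collinear if it contains no frame. Define subcomplexes
$A\subseteq B\subseteq X$ as follows:
\begin{itemize}
\item $A$ consists of the frames and their faces;
\item $B$ consists of the simplices that are collinear after removing at most
one point.
\end{itemize}
We write $C_\ast$ for oriented simplicial chains with coefficients in
$\Lambda$, and $H^G_\ast(Y,Y')=H_\ast(G,C_\ast(Y,Y'))$ for equivariant homology
\cite[Chap.~VII]{bro}.

\begin{lem}\label{acyclic}
The complex $X$ is acyclic. Hence $H_\ast^G(X)=H_\ast(G)$.
\end{lem}
\begin{proof}
Given a finite subcomplex, choose a line through each of its vertices, and take
also the lines spanned by its edges. Each line is the kernel of a surjective
linear form. By (H1) some point $vR$ is complementary to all these lines, and
the cone on the subcomplex with apex $vR$ lies in $X$.
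\end{proof}

For a simplex $\tau$, let $G_\tau$ be its setwise stabilizer and $\Lambda_\tau$
its orientation module.

\begin{lem}\label{cone}
Let $\tau$ be a collinear simplex with at least two points. Then $G_\tau$ is
transitive on the points $q$ complementary to the line of $\tau$, and
$H_\ast(G_\tau\cap G_q,\Lambda_\tau)\to H_\ast(G_\tau,\Lambda_\tau)$ is
bijective.
\end{lem}
\begin{proof}
We may assume that the line is $e_1R+e_2R$. Its complements are the points
$(e_3+v)R$ with $v$ in the line, so transitivity is clear. For $q=e_3R$ the
inclusion $G_\tau\cap G_q\subseteq G_\tau$ is the one in
Proposition~\ref{block}, where $\Gamma$ is the stabilizer of $\tau$ in $\GL_2$
and $\Gamma'=\GL_1$. Apply that proposition to the subgroup
$\Gamma_0\subseteq\Gamma$ which preserves the orientation, and pass to $\Gamma$
by Hochschild--Serre for the common quotient $\Gamma/\Gamma_0$.
\end{proof}

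A \emph{quadrangle} is a simplex $\{p_1,p_2,p_3,p_4\}$ with no collinear
triple. Any ordered quadrangle can be moved by $G$ to
$(e_1R,e_2R,e_3R,(e_1+e_2+e_3)R)$. In these coordinates one sees that
\[
r_{12}=(p_1+p_2)\cap(p_3+p_4)=(e_1+e_2)R
\]
is a point. The other two pairings give points $r_{13}$ and $r_{14}$. These
three distinct points are the \emph{diagonal points} of the quadrangle.

\begin{lem}\label{adjoin}
Let $S$ be a quadrangle $\{p_1,\dots,p_4\}$, or a simplex $\{p_1,\dots,p_5\}$
with no collinear triple except possibly $\{p_1,p_2,p_5\}$. Then $r=r_{12}$ is
not in $S$, and $S\cup\{r\}$ is a simplex.
\end{lem}
\begin{proof}
Put $\ell=p_1+p_2$ and $\ell'=p_3+p_4$. If $p\in S$ lies on $\ell$, it is
complementary to $\ell'$, so $\ell=\ell\cap(p\oplus\ell')=p\oplus r$. The same
holds with the lines exchanged. In particular $r\notin S$.

Of any two points $p,q\in S$ at least one, say $p$, lies on one of these lines,
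and that line is $p\oplus r$. If $q$ lies on it too, then $\{p,q,r\}$ is
collinear. Otherwise $q$ is complementary to it and $\{p,q,r\}$ is a frame. For
each $q\in S$ the second case occurs for some $p$, so $\{q,r\}$ is part of a
frame.
\end{proof}

\begin{prp}\label{three}
The kernel $J$ of $H_3^G(A)\to H_3(G)$ is a cyclic $\Lambda$-module killed
by $3$.
\end{prp}
\begin{proof}
By Lemma \ref{acyclic}, $J$ is a quotient of $H_4^G(X,A)$. Let $B'$ be the
subcomplex obtained from $B$ by adding all quadrangles and all five-point
simplices with at least two collinear triples. It contains the $3$-skeleton of
$X$. By the exact sequences of triples, the following three steps suffice.

\smallskip\noindent
{\bf Step 1.} \emph{$H_\ast^G(B,A)=0$.}
The simplices of $B$ outside $A$ are the collinear simplices $\tau$ with
$|\tau|\ge3$ and their cones $\tau\cup\{q\}$, where $q$ is complementary to the
line of $\tau$. Such a cone determines $\tau$. Filter $C_\ast(B,A)$ by
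$|\tau|$. Each quotient is a two-term complex, whose differential sends a cone
to its base. By Shapiro's lemma and Lemma \ref{cone}, this differential is an
isomorphism on $H_\ast(G,-)$.

\smallskip\noindent
{\bf Step 2.} \emph{$H_4^G(X,B')=0$.}
The complex $C_\ast(X,B')$ vanishes below degree $4$. In degree $4$ it is
generated by the five-point simplices $S$ with at most one collinear triple.
Form $S\cup\{r\}$ as in Lemma \ref{adjoin}. Each of its five-point faces other
than $S$ has more collinear triples than $S$. So, modulo $B'$, the simplices
with one collinear triple are boundaries, and then so are those with none. Thus
$H_i(X,B')=0$ for $i\le4$, and the same follows equivariantly.

\smallskip\noindent
{\bf Step 3.} \emph{$H_4^G(B',B)$ is cyclic and killed by $3$.}
Take a five-point simplex of $B'$ outside $B$. No two of its collinear triples
share two points, since it has no four collinear points. So it has exactly two,
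say $\{r,p_1,p_2\}$ and $\{r,p_3,p_4\}$, and the $p_i$ form a quadrangle. Here
$r=r_{12}$, because $r\subseteq r_{12}$ and $p_1\oplus r=p_1\oplus r_{12}$.
Conversely, by Lemma \ref{adjoin}, any quadrangle with one diagonal point added
is such a simplex.

Hence $C_\ast(B',B)$ has the oriented quadrangles $Q$ in degree $3$, the
simplices $(r,Q)$ with $r$ a diagonal point of $Q$ in degree $4$, and nothing
else. Its differential $(r,Q)\mapsto Q$ is onto. The kernel $K$ is generated by
the chains
\[
(r_{12},p_1,p_2,p_3,p_4)-(r_{13},p_1,p_2,p_3,p_4),
\]
one for each ordered quadrangle. They form a single $G$-orbit, so
$H_4^G(B',B)=K_G$ is cyclic. The cyclic permutations of $p_2,p_3,p_4$ preserve
the orientation and rotate the diagonal points. They therefore give three
generators whose sum is zero.
\end{proof}

\section{Comparison with the monomial group}

Let $L=\rr\times\GL_2\subseteq G$. Let $N=T_3\rtimes\Sigma_3$ be the monomial
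group, and let $M=N\cap L=T_3\rtimes\Sigma_2$, where $\Sigma_2$ fixes the index
$1$. Define $\alpha,\beta:T_2\to T_3$ by
\[
\alpha(a,b)=\diag(1,a,b),\qquad \beta(a,b)=\diag(a,1,b),
\]
and put $[a,b,c]=a\times b\times c\in H_3(T_3)$. Consider the classes
\begin{align}
&\alpha_\ast w-\beta_\ast w, && w\in H_3(T_2),\label{r1}\\
&[a,b,c]+[b,a,c], && a,b,c\in\rr.\label{r2}
\end{align}
Each has the form $y-\theta y$, where $\theta=(1\,2)\in\Sigma_3$. So each
vanishes in $H_3(N)$ and in $H_3(G)$.

\begin{lem}\label{wreath}
The classes \eqref{r1} and \eqref{r2} generate the kernel of
$H_3(M)\to H_3(N)$.
\end{lem}
\begin{proof}
We use the usual chain model for wreath products \cite{nak}. Let $E$ be the bar
complex computing $H_\ast(\rr)$. Then
$H_\ast(T_3\rtimes\Sigma)=H_\ast(\Sigma,E^{\otimes3})$, naturally in
$\Sigma\subseteq\Sigma_3$. Indeed, a free resolution for $\Sigma_3$, tensored
with three copies of the bar resolution of $\rr$, is a free resolution for
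$T_3\rtimes\Sigma$.

As a complex, $E=\Lambda\oplus\bar E$ with $\bar E$ in positive degrees. Split
$E^{\otimes3}$ according to the number $d$ of factors $\bar E$. We treat each
summand separately.

For $d=0$ the map is $H_3(\Sigma_2)\to H_3(\Sigma_3)$. It is injective, since
the sign is a retraction.

For $d=1$ or $2$ the summand is $F_1\oplus F_2\oplus F_3$, where $F_i$ is the
term whose $i$-th factor differs from the other two. By Shapiro's lemma its
third $\Sigma_2$-homology is $H_3(\Sigma_2,F_1)\oplus H_3(F_2)$, and the first
of these groups maps isomorphically to its third $\Sigma_3$-homology. Since
$\theta F_2=F_1$, the kernel consists of the classes $y-\theta y$ with
$y\in H_3(F_2)$. Such a $y$ is in the image of $\alpha_\ast$ if $d=1$, and of
$\beta_\ast$ if $d=2$. So these classes have the form \eqref{r1}.

For $d=3$ the summand starts in degree $3$. The map is therefore the projection
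from the $\Sigma_2$-coinvariants to the $\Sigma_3$-coinvariants of
$H_1(\rr)^{\otimes3}$. As $\Sigma_2$ and $\theta$ generate $\Sigma_3$, its
kernel is generated by the classes \eqref{r2}.
\end{proof}

The next proposition is the middle exactness in \cite[Cor.~3.5(ii)]{mir08}. It
does not require $R$ to be commutative.

\begin{prp}\label{kernel}
The classes \eqref{r1} and \eqref{r2} generate the kernel of
$H_3(L)\to H_3(G)$.
\end{prp}
\begin{proof}
Let $\Delta\subseteq A$ be the triangle spanned by the standard frame, and let
$\Delta^0$ and $A^0$ be the vertex sets. In each dimension $N$ has one orbit on
$\Delta$ and $G$ has one orbit on $A$. The triangle has stabilizer $N$ in both
groups, and Lemma \ref{cone} compares the two stabilizers of an edge. Hence
\[
H_\ast(N,M)=H_\ast^N(\Delta,\Delta^0)\overset{\simeq}{\longrightarrow}
H_\ast^G(A,A^0).
\]
Also $H_\ast^G(A^0)=H_\ast(L)$ by Proposition \ref{block}. This gives a
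commutative diagram with exact rows
\[
\begin{array}{ccccccc}
H_4(N,M)&\to&H_3(M)&\to&H_3(N)&\to&H_3(N,M)\\
\|&&\downarrow&&\downarrow&&\|\\
H_4(N,M)&\to&H_3(L)&\to&H_3^G(A)&\to&H_3(N,M).
\end{array}
\]
By the diagram and Lemma \ref{wreath}, the classes \eqref{r1} and \eqref{r2}
generate the kernel of $H_3(L)\to H_3^G(A)$. It remains to show that the image
of this map meets $J$ trivially.

The groups $H_i(\Sigma_3,\Sigma_2;\z)$ vanish for $i\le2$. For $i=3$ the group
is $\z/3$, and it is generated by a class $\gamma$ coming from the subgroup of
order $3$. So we have a map
\[
\varepsilon:H_3^G(A)\to H_3(N,M)\to H_3(\Sigma_3,\Sigma_2)=\Lambda/3
\]
which kills the image of $H_3(L)$ and sends $\gamma\in H_3(N)$ to a generator.
Permutation matrices fix the point $(e_1+e_2+e_3)R$, whose stabilizer is
conjugate to that of $e_1R$. By Proposition \ref{block}, some
$\lambda\in H_3(L)$ therefore has the same image as $\gamma$ in $H_3(G)$. Then
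$\gamma-\lambda\in J$, so $\varepsilon$ maps $J$ onto $\Lambda/3$. But $J$ is a
quotient of $\Lambda/3$ by Proposition \ref{three}. Hence $\varepsilon$ is
injective on $J$, and $J$ meets the image of $H_3(L)$ trivially.
\end{proof}

\section{The injectivity theorem}

\begin{thm}\label{main}
Consider the map $H_3(\GL_2,\Lambda)\to H_3(\GL_3,\Lambda)$.
\par{\rm (i)} If $R$ is commutative, its kernel is killed by $2$.
\par{\rm (ii)} In particular, for commutative $R$ it is injective when
$\Lambda$ is $\zzz$ or a field of characteristic different from $2$.
\par{\rm (iii)} It is injective for $\Lambda=\z$ if $R=\R$, or if $R$ is an
infinite field in which every element is a square.
\par{\rm (iv)} It is bijective for $\Lambda=\z$ if $R=\HH$.
\end{thm}
\begin{proof}
Let $j:\GL_2\to L$ be $g\mapsto(1,g)$, and let $\inc:T_2\to\GL_2$ be the
inclusion. Regard $\alpha$ and $\beta$ as maps to $L$, so that
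$\alpha=j\circ\inc$. Fix $x$ in the kernel of $H_3(\GL_2)\to H_3(\GL_3)$. By
Proposition \ref{kernel}, $j_\ast x$ is a linear combination of classes
\eqref{r1} and \eqref{r2}.

\smallskip
(i) and (ii). Define homomorphisms $\pr,\mu:L\to\GL_2$ and $\delta:L\to T_2$ by
\[
\pr(a,g)=g,\qquad \mu(a,g)=ag,\qquad \delta(a,g)=(a,\det g).
\]
On $H_3(L)$ put
\[
\varphi=\pr_\ast+\inc_\ast\delta_\ast(1-j_\ast\pr_\ast),\qquad
\kappa=(1-\beta_\ast\delta_\ast)(1-j_\ast\pr_\ast),
\]
and let
\[
\Phi=2\varphi+\mu_\ast\kappa:H_3(L)\to H_3(\GL_2).
\]
Clearly $\varphi j_\ast=\id$ and $\kappa j_\ast=0$. With $e(a,b)=(1,b)$ we have
$\delta\circ\beta=\id$, $\pr\circ\beta=\inc\circ e$ and
$j\circ\pr\circ\beta=\beta\circ e$. It follows that
$\varphi\beta_\ast=\inc_\ast$ and $\kappa\beta_\ast=0$. Thus $\varphi$,
$\kappa$ and $\Phi$ kill the classes \eqref{r1}.

Since $\pr_\ast[a,b,c]=0$, we have
\begin{equation}\label{values}
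\varphi[a,b,c]=a_1\wedge b_2\wedge c_2,\qquad
\kappa[a,b,c]=a\times\big((b_1-b_2)\wedge c_2\big).
\end{equation}
Therefore
\begin{align*}
\Phi[a,b,c]&=\big(2a_1\wedge b_2+(a_1+a_2)\wedge(b_1-b_2)\big)\wedge c_2\\
&=(a_1\wedge b_1+a_1\wedge b_2+a_2\wedge b_1-a_2\wedge b_2)\wedge c_2 .
\end{align*}
This changes sign when $a$ and $b$ are exchanged, so $\Phi$ kills the classes
\eqref{r2} as well. Hence $2x=\Phi j_\ast x=0$.

\smallskip
(iii). Let $U=\R^{>0}$ if $R=\R$, and $U=\rr$ otherwise. This is a
$2$-divisible direct summand of $\rr$, and $U\otimes H_2(\GL_2)$ embeds in
$H_3(L)$ by the K\"unneth theorem. We claim that this subgroup has no
$2$-torsion. For $R=\R$ it is a $\q$-vector space. Otherwise $H_2(\GL_2)$ is a
quotient of $\bigwedge^2T_2$ by Proposition \ref{known}(a), so it is
$2$-divisible. Tensoring it with the exact sequence
$\{\pm1\}\to U\overset{2}{\to}U\to1$ proves the claim.

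Let $\rho:(\rr)^{\otimes3}\to H_3(L)$ send $a\otimes b\otimes c$ to the class
\eqref{r2}. Its image is $\rho(U^{\otimes3})$. Indeed, for $R=\R$ the
complementary summand is generated by $(-1)^{\otimes3}$, which maps to
$2[-1,-1,-1]=0$. So we can write $j_\ast x=y+2\rho(u)$, with $y$ of the form
\eqref{r1} and $u\in U^{\otimes3}$. Applying $\kappa$ gives
$2\kappa\rho(u)=0$. By \eqref{values}, $\kappa\rho(u)$ lies in
$U\otimes H_2(\GL_2)$, so it is zero. Hence
\[
x=\varphi j_\ast x=2\varphi\rho(u)=\Phi\rho(u)=0 .
\]

\smallskip
(iv). Surjectivity is part of Proposition \ref{known}(b). The same proposition
and the K\"unneth theorem show that $\beta$ induces an isomorphism
\[
H_3(\HH^\ast\times\GL_1,\,1\times\GL_1)\to
H_3(\HH^\ast\times\GL_2,\,1\times\GL_2),
\]
since only the homology of the second factor in degrees $\le2$ contributes.
Both pairs are split by projection to the second factor. So there is a unique
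map $\Psi:H_3(L)\to H_3(\GL_2)$ with $\Psi j_\ast=\id$ and
$\Psi\beta_\ast=\inc_\ast$. It kills the classes \eqref{r1}. The expression
$\Psi[a,b,c]$ is additive in each variable and depends only on $|a|,|b|,|c|$.
To see that $\Psi$ kills the classes \eqref{r2}, it is thus enough to prove that
\begin{equation}\label{alt}
\Psi[a,a,c]=0\qquad\text{for all } a,c\in\R^{>0}.
\end{equation}

We first work over $\C$. Let $z\in\C\setminus\{0,1\}$ and $z'=1-z$, and put
$w=z_1\wedge z_2\wedge z'_2\in H_3(T_2(\C))$. By Proposition \ref{known}(a),
\[
\beta_\ast w=[z,z,z']=4[\sqrt z,\sqrt z,z']
\qquad\text{in } H_3(\C^\ast\times\GL_2(\C)).
\]
This is a multiple of a class \eqref{r2}. So $\beta_\ast w$, and with it
$\alpha_\ast w$, vanishes in $H_3(\GL_3(\C))$. By (iii), $\inc_\ast w=0$ in
$H_3(\GL_2(\C))$. Passing to $\HH$, we get
$\Psi[z,z,z']=\Psi\beta_\ast w=\inc_\ast w=0$.

This proves \eqref{alt} for $(a,c)=(|z|,|1-z|)$, and so whenever $1,a,c$ are
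the sides of a triangle. For arbitrary $a,c>0$ and large $n$, the numbers
$1,a^{1/n},c^{1/n}$ are the sides of a triangle. Thus
$\Psi[a,a,c]=n^3\Psi[a^{1/n},a^{1/n},c^{1/n}]=0$. We conclude that
$x=\Psi j_\ast x=0$.
\end{proof}

\section{Failure of injectivity for a quaternion algebra}

Let $D_0=\q(i)((\pi))$ be the division ring of twisted Laurent series, with
$\pi z=\bar z\pi$ for $z\in\q(i)$. Let $D=D_0((s))$, with $s$ central. If
$t=\pi^2$, then $D$ is the quaternion algebra $(-1,t)$ over
$F=\q((t))((s))$.

\begin{thm}\label{counter}
The ring $D$ has many units and $K_1(F)\otimes\q\to K_1(D)\otimes\q$ is
bijective. The kernel of $H_3(\GL_2(D),\z)\to H_3(\GL_3(D),\z)$ has an element
of infinite order. In particular, injectivity fails over $\q$ and over $\zzz$.
\end{thm}
\begin{proof}
Conditions (H1) and (H2) hold in any division ring of characteristic zero.
Every element of $D^\ast$ is conjugate to its image under the canonical
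involution. So the inclusion and the reduced norm give maps between $K_1(F)$
and $K_1(D)=H_1(D^\ast,\z)$ whose two composites are multiplication by $2$.
This proves the first sentence.

From here on $\Lambda=\q$. Put
\[
u=\frac{2+i}{2-i},\qquad v=\frac{3+2i}{3-2i},\qquad
\xi=u_1\wedge v_1\wedge s_2\in H_3(\GL_2(D)).
\]
It suffices to show that $\xi$ is non-zero and vanishes in $H_3(\GL_3(D))$.

\smallskip\noindent
{\bf Step 1.} \emph{The class $\xi$ vanishes in $H_3(\GL_3(D))$.}
The element $u$ is the commutator of $2+i$ and $\pi$, so it is zero in
$H_1(D^\ast)$. Hence $u_1\wedge v_2=u\times v$ is zero in $H_2(\GL_2(D))$. By
Garland's theorem \cite{gar}, $K_2$ of a number field is torsion. Proposition
\ref{known}(a), applied to $\q(i)$, now gives
\[
u_2\wedge v_2=u_1\wedge v_2=0\qquad\text{in } H_2(\GL_2(D)).
\]
After a permutation of coordinates, the image of $\xi$ in $H_3(\GL_3(D))$ is
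$s\times(u_2\wedge v_2)$, which is therefore zero.

\smallskip\noindent
{\bf Step 2.} \emph{The class $u\wedge v$ is non-zero in $H_2(D_0^\ast)$.}
For $z\in\q(i)^\ast$ put
$\nu(z)=(\ord_{2+i}(z/\bar z),\,\ord_{3+2i}(z/\bar z))$. Since
$\nu(\bar z)=-\nu(z)$, taking leading terms defines a homomorphism
\[
D_0^\ast\to\z^2\rtimes\{\pm1\},\qquad
z\pi^n+\cdots\ \mapsto\ (\nu(z),(-1)^n).
\]
It sends $u$ and $v$ to $(2,0)$ and $(0,2)$ in $\z^2$. As $-1$ acts trivially
on $H_2(\z^2)=\q$, we have $H_2(\z^2\rtimes\{\pm1\})=H_2(\z^2)$. So the image
of $u\wedge v$ is non-zero.

\smallskip\noindent
{\bf Step 3.} \emph{The class $\xi$ is non-zero.}
We use the boundary map of a tree. Let $\mathcal O=D_0[[s]]$. The group
$\GL_2(D)$ acts on the tree $Y$ of $\mathcal O$-lattices in $D^2$ modulo powers
of $s$, and is transitive on its edges \cite[Chap.~II, \S1]{ser}. Consider the
edge joining $\mathcal O\oplus\mathcal O$ to $\mathcal O\oplus s\mathcal O$.
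The subgroup fixing both of its ends is
\[
I=s^{\z}\times\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\GL_2(\mathcal O):
c\in s\mathcal O\right\},
\]
and $\omega=\left(\begin{smallmatrix}0&1\\s&0\end{smallmatrix}\right)$ reverses
it. The exact sequence $0\to C_1(Y)\to C_0(Y)\to\q\to0$ and Shapiro's lemma
give a map
\[
\partial:H_3(\GL_2(D))\to H_2(\GL_2(D),C_1(Y))=H_2(I)/(1+\omega)H_2(I).
\]

The subgroup $\langle u_1,v_1,s_2\rangle\simeq\z^3$ preserves the line in $Y$
with vertices $\mathcal O\oplus s^n\mathcal O$, $n\in\z$. The elements $u_1$
and $v_1$ fix this line pointwise, and $s_2$ translates it by one edge. The
boundary map $H_3(\z^3)\to H_2(\z^2)$ for this action is injective, because the
vertex stabilizer $\z^2$ has no $H_3$. By naturality, $\partial\xi$ is a
non-zero multiple of the class of $u_1\wedge v_1$.

Let $f,f':I\to D_0^\ast$ be the homomorphisms which kill the scalar $s$ and
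send the displayed matrix to $a\bmod s$ and $d\bmod s$, respectively.
Conjugation by $\omega$ exchanges them. So
$f_\ast-f'_\ast:H_2(I)\to H_2(D_0^\ast)$ kills $(1+\omega)H_2(I)$. It sends
$u_1\wedge v_1$ to $u\wedge v$, which is non-zero by Step 2. Hence
$\partial\xi\ne0$.
\end{proof}

\begin{rem}
(i) The step in the proof of \cite[Thm.~5.4]{mir08} which fails for $D$ is, in
the notation used there, the inclusion
$\mathfrak d^1_{1,3}(T_7)\subseteq\ker(\varphi)$. The element
$s\otimes(u\wedge v)\in T_7$ is sent by $\varphi\circ\mathfrak d^1_{1,3}$ to
$\pm\xi$.
\par (ii) The computation in Step 1 is valid over $D_0$. Together with Step 2,
it shows that $H_2(\GL_1(D_0),\q)\to H_2(\GL_2(D_0),\q)$ is not injective. This
gives a negative answer to the question in \cite[Rem.~5.6(ii)]{mir08}.
\end{rem}

\end{document}
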